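# Sharp growth conditions for global well-posedness of the generalized parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(\partial_t-\Delta)u=F(u)\eta$ on $\mathbb T^d$, with noise of regularity $-1-\kappa$ and unbounded $F$. For time-independent noise and $\kappa<1/3$, solutions are global for every globally Lipschitz $F\in C^3$, and even when $|F'(r)|\lesssim(\log|r|)^{(1-\kappa)/2}$ at infinity. This includes two-dimensional white noise. For time-dependent noise, throughout the subcritical regime, solutions are global if $F$ has bounded derivatives and $|F(r)|\lesssim |r|^{(1-\kappa)/(1+\kappa)}$ at infinity. For $\kappa<1/3$ we show by explicit blow-up examples that both exponents are optimal.

## 1. Introduction

Write $L=\partial_t-\Delta$ and $\alpha=1-\kappa\in(0,1)$. The generalized parabolic Anderson model on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ is

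$$Lu=F(u)\eta,\qquad u(0)=u_0\in L^\infty,\tag{1.1}$$

where $\eta$ has regularity $\alpha-2$. It is locally well posed after renormalization [H, GIP]. For $\alpha>2/3$ its solution is a limit of classical solutions of

$$Lu=F(u)\eta-c\,F'(u)F(u)\tag{1.2}$$

with regularized data $(\eta,c)=(\eta_n,c_n)$.

### Previous results

Global existence is standard when $F$ is linear, or when zeros of $F$ provide barriers [CFG]. For general **bounded** $F$ with bounded derivatives, the following is known.

- Chandra, de Lima Feltes and Weber [CFW] obtained global solutions for $\kappa<0.132\ldots$
- Shen, Zhu and Zhu [SZZ1] reached $\kappa<(7-\sqrt{33})/8\approx0.157$. They later reached $\kappa<\sqrt5-2$ on the whole plane [SZZ2].
- Esquivel and Schwarzfischer [ES] covered all $\kappa<1$ on $\mathbb T^d$, by comparison with solutions started from constants.

Related work treats the sine-Gordon model [BC] and equations with superlinear damping [EW], again with bounded noise coefficients.

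The estimate in [ES] grows at a rate of order $\|F\|_{C_b^k}^{2/\alpha}$. After truncation it therefore allows $|F(r)|\lesssim|r|^{\alpha/2}$. For two-dimensional white noise this falls short of square-root growth. To my knowledge, global existence for that noise was open even for $F(r)=r+\sin r$.

### New results

The classes of noise are defined in Section 2. "Static" means time-independent.

**Theorem 1 (static noise).** *Let $d\ge1$ and $2/3<\alpha<1$, and fix a static enhanced noise. Let $F\in C^3(\mathbb R)$ satisfy*

$$\int_1^\infty\frac{dr}{r\,\Lambda(r)^{2/\alpha}}=\infty,\qquad \Lambda(r):=1+\sup_{|s|\le r}|F'(s)|.\tag{1.3}$$

*Then (1.1) has a unique global solution for every $u_0\in L^\infty$. If $F$ is globally Lipschitz, then*

$$\|u(t)\|_\infty\le Ce^{Ct}(1+\|u_0\|_\infty),$$

*where $C$ depends on $F$ only through $|F(0)|$ and $\|F'\|_\infty$.*

White noise on $\mathbb T^2$ is almost surely a static enhanced noise for every $\alpha\in(2/3,1)$ [GIP, Section 5]. So, almost surely, its solutions are global for all bounded initial data and all $F\in C^3$ with $|F'(r)|\lesssim(\log(2+|r|))^{a}$ for some $a<1/2$. No growth condition on $F''$ or $F'''$ is needed.

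**Theorem 2 (general noise).** *Let $d\ge1$ and $\alpha\in(0,1)$ with $2/\alpha\notin\mathbb N$, and put $N=\lfloor2/\alpha\rfloor$. Fix an approximable model, for example one given by an enhanced noise as in [SZZ1]. Let $F\in C^{N+1}(\mathbb R)$ have bounded derivatives $F',\dots,F^{(N)}$, and assume*

$$\int_1^\infty\frac{dr}{A(r)^{(2-\alpha)/\alpha}}=\infty,\qquad A(r):=1+\sup_{|s|\le r}|F(s)|.\tag{1.4}$$

*Then (1.1) has a unique global solution for every $u_0\in L^\infty$. In particular, this holds if $|F(r)|\lesssim(1+|r|)^{\alpha/(2-\alpha)}$.*

The condition $2/\alpha\notin\mathbb N$ is the usual exclusion of integer homogeneities. It can always be arranged by decreasing $\alpha$ slightly.

**Theorem 3 (optimality).** *Let $2/3<\alpha<1$ and let $F$ be smooth.*

*(a) Let $d\ge1$ and $F(r)=r^\theta+\sin r$ for $r\ge1$, with $\alpha/(2-\alpha)<\theta\le1$. For some enhanced noise and some constant initial datum, the solution blows up in finite time.*

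*(b) Let $d\ge2$ and $F(r)=r(\log r)^a$ for $r\ge2$, with $a>\alpha/2$. Then the same happens for some static enhanced noise.*

Thus, for $\kappa<1/3$, the exact power threshold for general enhanced noise is $(1-\kappa)/(1+\kappa)$. The function $F(r)=r+\sin r$ separates the two classes of noise: its solutions are global for every static enhanced noise, but can explode for a time-dependent one.

Theorem 1 combines the gradient-flow structure of (1.2) with the Doss–Sussmann transformation [Do, Su] and De Giorgi's iteration. Theorem 2 uses comparison, as do [CFG, ES], but with nonconstant barriers that cancel the leading fluctuation.

We treat a single noise on the torus. We do not claim optimality for $\alpha\le2/3$, or for any particular random noise.

## 2. Setting

Let $P_t=e^{t\Delta}$ and $If(t)=\int_0^tP_{t-s}f(s)\,ds$. We write $\|\cdot\|_\beta$ for the norm of $C^\beta=B^\beta_{\infty,\infty}(\mathbb T^d)$, $\Delta_j$ for the Littlewood–Paley blocks, and $\prec,\circ,\succ$ for Bony's decomposition. We use the standard heat-kernel and paraproduct estimates; see [SZZ1, Appendix]. For $z=(t,x)$ and $z'=(t',x')$, the parabolic distance is $|z-z'|$.

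If $|F|\le A$ and $|F'|\le\Lambda$, let $\Phi$ be the flow of $F$, so that $\partial_r\Phi(r,m)=F(\Phi(r,m))$ and $\Phi(0,m)=m$. Then

$$|\partial_r\Phi|\le A,\qquad|\partial_r^2\Phi|\le A\Lambda,\qquad e^{-\Lambda|r|}\le\partial_m\Phi\le e^{\Lambda|r|}.\tag{2.1}$$

### 2.1. Models and the local theory

We use the regularity structure of [H, Section 8] for (1.1). It has a noise symbol $\Xi$ of degree $\alpha-2$, polynomial symbols $\mathbf x^k$ and an integration map $\mathcal I$. Fix $\gamma\in(2-\alpha,N\alpha)$ that is not a degree. Note that $1<\gamma<2$. We keep only the finitely many symbols needed to solve (1.1) to order $\gamma$.

Models are spatially periodic and admissible for the truncated heat kernel $K$. They satisfy $\Pi_z(\mathbf x^k\Xi)=(\cdot-z)^k\eta$, where $\eta=\Pi_z\Xi$. A model is *smooth* if $(\Pi_z\sigma)(z')$ is smooth in $(z,z')$ for each symbol $\sigma$. It is *approximable* if it is a limit of smooth models on every bounded time interval.

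Let $U$ take values in the function-like sector, with $\mathbf 1$-component $u$. On $(0,S]\times\mathbb T^d$, with $S\le1$, put

$$[U]_S=\sup_{z,\ 0<\beta<\gamma}t^{\beta/2}|U(z)|_\beta+\sup_{\substack{0<|z-z'|^2\le t\wedge t'\\0\le\beta<\gamma}}(t\wedge t')^{\gamma/2}\frac{|U(z)-\Gamma_{zz'}U(z')|_\beta}{|z-z'|^{\gamma-\beta}}.$$

Then $\|U\|_S=\sup|u|+[U]_S$ is the norm of $\mathcal D^{\gamma,0}$. Define

$$\hat F(U)=\sum_{j<N}\frac{F^{(j)}(u)}{j!}(U-u\mathbf 1)^j,$$

truncated at degree $\gamma$. Let $\mathcal JU$ be the abstract heat integral of $1_{t>0}U\Xi$. Its $\mathbf 1$-component is $I\mathcal R(U\Xi)$, where $\mathcal R$ is the reconstruction operator.

We use two standard facts from [H, Theorems 7.1 and 7.8, Lemma 7.3, Section 7.3].

**(S)** The map $\mathcal J$ is linear and $\|\mathcal JU\|_S\le CS^{\alpha/2}\|U\|_S$, with $C$ controlled by the model norm. Moreover, $\mathcal JU\in\mathcal D^{\gamma',0}$ for some $\gamma'>\gamma$.

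**(L)** Let $F\in C^{N+1}$ and $u_0\in L^\infty$, and let $H$ be the Taylor lift of $P_tu_0$. The equation $U=H+\mathcal J\hat F(U)$ has a unique maximal solution on an interval $(0,T^*)$. It can be restarted at positive times. Before $T^*$ it depends continuously on the model. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$.

The $\mathbf 1$-component $u$ is *the solution of* (1.1).

We also need a composition estimate in which neither $\sup|F|$ nor $\sup|u|$ appears:

$$[U]_S\le2\quad\Longrightarrow\quad[\hat F(U)]_S\le C\max_{1\le j\le N}\|F^{(j)}\|_\infty.\tag{2.2}$$

This follows from the proof of [H, Theorem 4.16], which we recall. The first supremum in $[\hat F(U)]_S$ is bounded directly. For the second, fix $z,z'$ and put

$$r=|z-z'|,\qquad\rho=r/\sqrt{t\wedge t'},\qquad |a|_{(r)}=\sum_\beta r^\beta|a|_\beta.$$

This norm is submultiplicative, and $\Gamma=\Gamma_{zz'}$ is multiplicative and bounded for it. In this norm, $U-u\mathbf 1=O(\rho^\alpha)$ at both points and $U(z)-\Gamma U(z')=O(\rho^\gamma)$. In particular, $|u(z)-u(z')|\lesssim\rho^\alpha$.

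Let $p$ be the Taylor polynomial of $F$ of degree $N-1$ at $u(z')$. Since $N\alpha>\gamma$, we have $\hat F(U)=p(U)+O(\rho^\gamma)$ at both points. Also

$$\Gamma p(U(z'))=p(\Gamma U(z'))=p(U(z))+O(\rho^\gamma).$$

Only $F',\dots,F^{(N)}$ enter these errors, which proves (2.2).

### 2.2. Enhanced noises

Let $2/3<\alpha<1$, so that $N=2$.

An *enhanced noise* is a limit of pairs $(\eta_n,\ I\eta_n\circ\eta_n-c_n)$ in $L_T^\infty C^{\alpha-2}\times L_T^\infty C^{2\alpha-2}$ for every $T$. Here $\eta_n\in L_T^\infty C^\infty$ and $c_n$ is a bounded function of time. This is [SZZ1, Definition 1.1], with time-dependent $c_n$ allowed as in Remark 1.3(ii) there.

A *static enhanced noise* is a limit of pairs $(\eta_n,\ Y_n\circ\eta_n-c_n)$ in $C^{\alpha-2}\times C^{2\alpha-2}$. Here $\eta_n\in C^\infty(\mathbb T^d)$, $c_n\in\mathbb R$ and $Y_n=(1-\Delta)^{-1}\eta_n$.

In the static definition one may equivalently ask that $|\nabla Y_n|^2-c_n$ converge in $C^{2\alpha-2}$. Indeed,

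$$|\nabla Y|^2-Y\circ\eta=2\nabla Y\prec\nabla Y+\operatorname{div}(Y\circ\nabla Y)-Y\circ Y,$$

and the right side is continuous from $C^\alpha$ to $C^{2\alpha-2}$.

The following link between the two frameworks is well known.

**Lemma 4.** *An enhanced noise of either kind defines an approximable model. The corresponding solution is the limit of the classical solutions of (1.2), and hence agrees with the paracontrolled solution.*

*Proof.* In the non-static case, extend the data by zero to $t<0$. For regular $(\eta,c)$ put $X=K*\eta$, and define a model $\mathbf M(\eta,c)$ by

$$\Pi_z(\Xi\mathcal I\Xi)=(X-X(z))\eta-c.$$

Its solutions solve (1.2). It remains to show that $\mathbf M(\eta_n,c_n)$ converges.

Schauder estimates control $X$ in the parabolic $\alpha$-Hölder norm. They also control $X-I\eta$, or $X-Y$ in the static case, in $L_T^\infty C^2$. Hence $X_n\circ\eta_n-c_n$ converges in $L^\infty_TC^{2\alpha-2}$. For $z=(s,x)$, the distribution $\Pi_z(\Xi\mathcal I\Xi)$ at time $t$ equals

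$$\big(X_t\prec\eta_t-X_t(x)\eta_t\big)+X_t\succ\eta_t+(X_t\circ\eta_t-c)+(X_t(x)-X_s(x))\eta_t.$$

Test this at scale $\lambda$ around $x$, with $|t-s|\le\lambda^2$. The last three terms are $O(\lambda^{2\alpha-2})$. The first term is $\sum_j\big(\sum_{i<j-1}\Delta_iX_t-X_t(x)\big)\Delta_j\eta_t$. Its $j$-th summand contributes $O(2^{j(2-2\alpha)})$ if $2^j\lambda\le1$. Otherwise it contributes $O(\lambda^{\alpha-2}2^{-j\alpha})$, because its spectrum lies in an annulus. The sum is again $O(\lambda^{2\alpha-2})$.

By bilinearity the same estimates apply to differences, so the models converge. Finally, mollifying $(\eta_n,c_n)$ in time approximates $\mathbf M(\eta_n,c_n)$ by smooth models. ∎

## 3. The a priori estimate for static noise

**Proposition 5.** *Let $2/3<\alpha<1$, $\eta\in C^\infty(\mathbb T^d)$, $c\in\mathbb R$ and $Y=(1-\Delta)^{-1}\eta$, with*

$$\|\eta\|_{\alpha-2}+\big\||\nabla Y|^2-c\big\|_{2\alpha-2}\le\mathfrak K.$$

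*Let $F\in C^3$ satisfy $|F|\le A$ and $|F'|\le\Lambda$, where $A>0$ and $\Lambda\ge1$. Then the solution of (1.2) satisfies*

$$\|u(t)\|_\infty\le\|u_0\|_\infty+C(d,\alpha,\mathfrak K)\,A\,t^{\alpha/2}\qquad\text{for }0<t\le\Lambda^{-2/\alpha}.$$

*Proof.* Denote the time in question by $\ell^2$, so that $\Lambda\ell^\alpha\le1$. Put $\delta=A\ell^\alpha$ and $M=\|u_0\|_\infty$. It suffices to bound $u$ from above, since $-u$ solves (1.2) with nonlinearity $-F(-\,\cdot)$. Implicit constants depend only on $d,\alpha,\mathfrak K$.

**Step 1: a majorant that increases in time.** Let $f(x,r)=F(r)\eta(x)-cF'(r)F(r)$. Choose a smooth bounded $g\ge0$ that vanishes on $[M+\delta,\infty)$ and satisfies $g(M)\ge\sup|f|$. Solve

$$L\bar u=f(x,\bar u)+g(\bar u),\qquad\bar u(0)=M.$$

By comparison, $u\le\bar u$. The equation is autonomous, so $\partial_t\bar u$ solves a homogeneous linear parabolic equation. Its initial value is nonnegative, and hence $\partial_t\bar u\ge0$.

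**Step 2: an energy inequality above obstacles.** With $G'=F$, define

$$E(\varphi)=\int\tfrac12|\nabla\varphi|^2-G(\varphi)\eta+\tfrac c2F(\varphi)^2.$$

We claim that every Lipschitz function $\psi\ge M+\delta$ on $\mathbb T^d$ satisfies

$$E\big(\bar u(\ell^2)\vee\psi\big)-E(\psi)+\ell^{-2}\int(\bar u(\ell^2)-\psi)_+^2\le0.\tag{3.1}$$

Put $\omega=\bar u-\psi$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\varepsilon,\infty)$. Test the equation for $\bar u$ with $\vartheta(\omega)\partial_t\omega$. The term with $g$ vanishes, and we obtain

$$\begin{aligned}\int\vartheta(\omega)|\partial_t\omega|^2+\frac d{dt}\int\Big[\vartheta(\omega)\big(\tfrac12|\nabla\omega|^2+\nabla\psi\cdot\nabla\omega\big)-\int_0^\omega\vartheta(r)f(x,\psi+r)\,dr\Big]&\\=-\tfrac12\int\vartheta'(\omega)|\nabla\omega|^2\,\partial_t\omega&.\end{aligned}$$

The right side is nonpositive by Step 1. The bracket vanishes at time $0$, and its integral tends to $E(\bar u\vee\psi)-E(\psi)$ as $\varepsilon\to0$. Integrate over $[0,\ell^2]$ and use $\omega_+(\ell^2)^2\le\ell^2\int_0^{\ell^2}|\partial_t\omega_+|^2\,dt$. This gives (3.1).

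From now on, $\bar u$ denotes $\bar u(\ell^2)$.

**Step 3: the renormalized energy.** Put

$$Y_\ell=P_{\ell^2}Y,\qquad X=Y-Y_\ell,\qquad b=\eta+\Delta X=Y-\Delta Y_\ell,\qquad Z=|\nabla X|^2-c.$$

Then $\|X\|_\infty\lesssim\ell^\alpha$, $\|X\|_\alpha\lesssim1$ and $\|b\|_\infty\lesssim\ell^{\alpha-2}$. Integration by parts gives

$$E(\varphi)=\int\tfrac12|\nabla\varphi-F(\varphi)\nabla X|^2-\tfrac12F(\varphi)^2Z-b\,G(\varphi).\tag{3.2}$$

To estimate the term with $Z$, define

$$\mathcal N(\Theta)=\|\Theta\|_{L^1}+\sup_{0<|h|\le\ell}(\ell/|h|)^\alpha\|\Theta(\cdot+h)-\Theta\|_{L^1}.$$

Then $\|\Delta_j\Theta\|_{L^1}\lesssim\min\{1,(2^j\ell)^{-\alpha}\}\,\mathcal N(\Theta)$. Summing over blocks gives

$$\Big|\int\zeta\Theta\Big|\lesssim\ell^{-s}\|\zeta\|_{-s}\,\mathcal N(\Theta)\qquad(0<s<\alpha).$$

Now write

$$Z=(|\nabla Y|^2-c)-2\nabla Y\cdot\nabla Y_\ell+|\nabla Y_\ell|^2.$$

For the first term take $s=2-2\alpha$, which is allowed because $\alpha>2/3$. For the second take $\zeta=\nabla Y$ and $s=1-\alpha$, and use $\mathcal N(\Theta\nabla Y_\ell)\lesssim\ell^{\alpha-1}\mathcal N(\Theta)$. The third term is pointwise $O(\ell^{2\alpha-2})$. Therefore

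$$\Big|\int Z\Theta\Big|\lesssim\ell^{2\alpha-2}\mathcal N(\Theta).\tag{3.3}$$

**Step 4: a Caccioppoli inequality.** Since $\Lambda\|X\|_\infty\lesssim1$, (2.1) gives $\partial_m\Phi(X,m)\asymp1$ and $|\Phi(X,m)-m|\le C_0\delta$. Define $v$ by $\bar u=\Phi(X,v)$. Let $q$ be Lipschitz, with

$$q\ge M+(C_0+1)\delta,\qquad|\nabla q|\le\delta/\ell.$$

Put $\psi=\Phi(X,q)$, $w=(v-q)_+$ and $\Omega=\{v>q\}$. Then

$$\psi\ge M+\delta,\qquad\bar u\vee\psi=\Phi(X,q+w),\qquad(\bar u-\psi)_+\asymp w.$$

For any $\varphi=\Phi(X,\tilde q)$ we have $\nabla\varphi-F(\varphi)\nabla X=\partial_m\Phi(X,\tilde q)\nabla\tilde q$. So (3.1) and (3.2) yield

$$\int|\nabla w|^2+\ell^{-2}w^2\lesssim\frac{\delta^2}{\ell^2}|\Omega|+\frac\delta{\ell^2}\int w+\Big|\int Z\Theta\Big|,\qquad\Theta=F(\bar u\vee\psi)^2-F(\psi)^2.$$

We have $|\Theta|\le A^21_\Omega$, and $F^2$ is $2A\Lambda$-Lipschitz. For $|h|\le\ell$ we also have $|q(x+h)-q(x)|\le A|h|^\alpha$. Hence

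$$|\Theta(x+h)-\Theta(x)|\lesssim A\Lambda\Big(A|h|^\alpha\big(1_\Omega(x)+1_\Omega(x+h)\big)+|w(x+h)-w(x)|\Big).$$

Since $\Lambda\le\ell^{-\alpha}$, it follows that $\mathcal N(\Theta)\lesssim A^2|\Omega|+A\ell^{1-\alpha}\|\nabla w\|_{L^1}$. By (3.3),

$$\Big|\int Z\Theta\Big|\lesssim\frac{\delta^2}{\ell^2}|\Omega|+\frac\delta\ell\|\nabla w\|_{L^1}.$$

Both $w$ and $\nabla w$ vanish almost everywhere outside $\Omega$. Young's inequality therefore gives

$$\int\ell^2|\nabla w|^2+w^2\le C_1\delta^2|\Omega|.\tag{3.4}$$

**Step 5: De Giorgi iteration.** Divide lengths by $\ell$, and divide $v$ and $q$ by $\delta$. On the rescaled torus, (3.4) says

$$\|(v-q)_+\|_{H^1}^2\le C_1|\{v>q\}|$$

for every $1$-Lipschitz $q\ge m_0:=M/\delta+C_0+1$. Fix $p\in(2,\infty)$ with $H^1\subset L^p$. The embedding constant is uniform over tori of side at least $2\pi$.

Let $v$ attain its maximum at $x_0$, and put $R=v(x_0)-m_0$. We must bound $R$, so assume $R\ge1$. For $0<k\le R$ set

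$$q_k=v(x_0)-k+\operatorname{dist}(\cdot,x_0),\qquad\mu(k)=|\{v>q_k\}|.$$

The set $\{v>q_k\}$ is open, contains $x_0$, and lies in $B_k(x_0)$. So $0<\mu(k)\lesssim k^d$. For $k'<k$ we have $v-q_k\ge k-k'$ on $\{v>q_{k'}\}$. Chebyshev's inequality in $L^2$ and in $L^p$ gives

$$\mu(k')\le\frac{C_1\,\mu(k)}{(k-k')^2},\qquad\mu(k')\le\frac{C_2\,\mu(k)^{p/2}}{(k-k')^p}.$$

Apply the second inequality along $k_j=\frac12+2^{-j-1}$. Since $p/2>1$, there is $\varepsilon_0=\varepsilon_0(C_2,p)>0$ such that $\mu(1)\le\varepsilon_0$ forces $\mu(k_j)\to0$. That would contradict $\mu(1/2)>0$, so $\mu(1)>\varepsilon_0$.

By the first inequality, decreasing $k$ by $\sqrt{2C_1}$ at least halves $\mu$. Thus

$$\varepsilon_0<\mu(1)\lesssim R^d\,2^{-R/\sqrt{2C_1}},$$

and so $R\lesssim1$. In the original variables, $u(\ell^2)\le\bar u\le\max v+C_0\delta\le M+C\delta$. ∎

## 4. The a priori estimate for general noise

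In this section $\alpha$ and $N$ are as in Theorem 2, $F\in C^{N+1}$, and the model is smooth.

**Lemma 6 (comparison).** *Two solutions with ordered initial data remain ordered for as long as both exist.*

*Proof.* Up to degree $\gamma$, the fixed point equation reads

$$U=u\mathbf 1+u'\cdot\mathbf x+\mathcal I(\hat F(U)\Xi).$$

By induction on the degree, every coefficient of $U$ and of $\hat F(U)$ is a fixed polynomial in $u'$ and $F(u),\dots,F^{(N-1)}(u)$. Each factor $u'$ comes with a factor $\mathbf x_i$ in the symbol. Since $\gamma<2$, the coefficients are affine in $u'$. Those of degree less than $1$ do not depend on $u'$.

Since $\gamma>1$, we have $\nabla u(z)=\nabla(\Pi_zU(z))(z)$. No non-polynomial symbol has degree $1$, so

$$\nabla u(z)=u'(z)+\sum_{0<|\sigma|<1}U_\sigma(z)\,\nabla(\Pi_z\sigma)(z).$$

Thus $u'-\nabla u$ is a fixed function of $(z,u)$. For a smooth model, $\mathcal R(\hat F(U)\Xi)(z)=\Pi_z(\hat F(U)(z)\Xi)(z)$. Consequently, for $t>0$, $u$ is a classical solution of

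$$Lu=f_0(z,u)+f_1(z,u)\cdot\nabla u,$$

where $f_0,f_1$ are $C^1$ and depend only on $F$ and the model.

The $\mathcal D^{\gamma,0}$ bound gives $|\nabla u|\lesssim t^{-1/2}$. The difference of two solutions therefore solves a linear equation with bounded drift and a potential of size $O(t^{-1/2})$, which is integrable in time. By (S), $u(t)-P_tu_0\to0$ uniformly as $t\downarrow0$. The maximum principle now gives the claim. ∎

**Proposition 7.** *Suppose $|F|\le A$ with $A\ge1$, and $|F^{(j)}|\le\Lambda$ for $1\le j\le N$. Then the solution is global, and for $0<t\le T$,*

$$\|u(t)\|_\infty\le\|u_0\|_\infty+C\big(1+At^{\alpha/2}+A^{(2-\alpha)/\alpha}\,t\big).$$

*The constant $C$ depends only on $d,\alpha,\Lambda,T$ and a bound for the model on $[-2,T+3]$. It does not depend on $A$.*

*Proof.* Let $X=I\eta$. By the Schauder estimate, its parabolic $\alpha$-Hölder norm on $[0,T+1]$ is $O(1)$, and $X(0)=0$. Define

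$$\psi_m(t,x)=\Phi(X(t,x),m),\qquad\tau=(\delta/A)^{2/\alpha},$$

where $\delta\in(0,1)$ is a small constant, independent of $A$.

**Claim.** *For $s\in[0,T]$ and $m\in\mathbb R$, the solution started from $\psi_m(s)$ at time $s$ exists on $[s,s+\tau]$. On this interval it stays within $C\tau^{\alpha/2}$ of $\psi_m$.*

In Steps 1–3 we prove the claim. We call this solution $u$ and shift time so that $s=0$. After the shift, $X(0)$ need not vanish.

**Step 1: reduction to the first Picard iterate.** Let $h=P_t\psi_m(0)$, with Taylor lift $H$. The $\alpha$-Hölder seminorm of $\psi_m(0)$ is $O(A)$. So a derivative of $h$ of parabolic order $j\ge1$ is $O(At^{(\alpha-j)/2})$, and

$$[H]_\tau\lesssim A\tau^{\alpha/2}=\delta.$$

Write $U=H+W$, where $W=\mathcal J\hat F(U)$. By (S), $\|W\|_S\to0$ as $S\downarrow0$. The norm $\|W\|_S$ is also continuous in $S$: since $W$ has order $\gamma'>\gamma$, the quotients defining it extend continuously to the diagonal.

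Take $\delta$ small. If $S\le\tau$ and $\|W\|_S\le1$, then $[U]_S\le2$, and (2.2) and (S) give

$$\|W\|_S\le C\tau^{\alpha/2}A=C\delta\le\tfrac12.$$

By continuity and (L), the solution exists up to time $\tau$, and $\|W\|_\tau\le1$.

The $\mathbf 1$-component of $\hat F(U)-\hat F(H)$ is now bounded by $\Lambda$. Its seminorm is $O(1)$, by (2.2) applied to each of the two terms. Thus $\|\hat F(U)-\hat F(H)\|_\tau\lesssim1$, with no factor $A$. Put $g=F(h)$, so that $\mathcal R(\hat F(H)\Xi)=g\eta$. Another application of (S) yields

$$u=h+I(g\eta)+O(\tau^{\alpha/2})\quad\text{on }[0,\tau].\tag{4.1}$$

**Step 2: freezing the coefficient.** Let $\tilde X(t)=X(t)-P_tX(0)$. Then $L\tilde X=\eta$ and $|\tilde X|\lesssim t^{\alpha/2}$. For $t\le\tau$ we have $At^{\alpha/2}\le1$, so

$$|\nabla g|\lesssim At^{(\alpha-1)/2},\qquad|\partial_tg|+|\Delta g|\lesssim At^{\alpha/2-1}+A^2t^{\alpha-1}\lesssim At^{\alpha/2-1}.$$

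Apply $I$ to the identity

$$L(g\tilde X)=g\eta+\tilde X(\partial_tg+\Delta g)-2\operatorname{div}(\tilde X\nabla g).$$

This gives

$$|I(g\eta)-g\tilde X|\lesssim A\int_0^t\big(r^{\alpha-1}+(t-r)^{-1/2}r^{\alpha-1/2}\big)\,dr\lesssim At^\alpha.\tag{4.2}$$

**Step 3: cancellation with the barrier.** Fix $x$, and put $p=\Phi(\cdot,m)$ and $r_0=X(0,x)$. By (2.1), $|p'|+|p''|\lesssim A$. Taylor's formula gives

$$\begin{aligned}h(t,x)&=p(r_0)+p'(r_0)\big((P_tX(0))(x)-r_0\big)+O(At^\alpha),\\g(t,x)&=p'(r_0)+O(At^{\alpha/2}),\\\psi_m(t,x)&=p(r_0)+p'(r_0)\big(X(t,x)-r_0\big)+O(At^\alpha).\end{aligned}$$

Hence $h+g\tilde X=\psi_m+O(At^\alpha)$. Since $A\tau^\alpha\le\tau^{\alpha/2}$, this together with (4.1) and (4.2) proves the claim.

**Step 4: iteration.** Return to the original time variable and the original solution, and let $M=\|u_0\|_\infty$. Then $\psi_{-M}(0)\le u_0\le\psi_M(0)$, and $\partial_m\psi_m\gtrsim1$ by (2.1).

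By Lemma 6 and the claim, $u(s)\le\psi_m(s)$ implies $u\le\psi_{m+C'\tau^{\alpha/2}}$ on $[s,s+\tau]$. The analogous statement holds from below. Iterating, and using $|\psi_m-m|\le A|X|$, we obtain

$$\|u(t)\|_\infty\le M+C'\tau^{\alpha/2}(1+t/\tau)+CAt^{\alpha/2}$$

for as long as $u$ exists. By (L) there is no blow-up. Finally, $\tau^{\alpha/2-1}=(A/\delta)^{(2-\alpha)/\alpha}$. ∎

**Remark.** For $\alpha>2/3$, the constants in Propositions 5 and 7 involve at most two derivatives of $F$. By mollification, both bounds hold for (1.2) when $F$ is only $C^2$, which is the regularity assumed in [SZZ1]. The third derivative is needed only for the local theory (L).

## 5. Proofs of Theorems 1 and 2

By (L) and Lemma 4, Propositions 5 and 7 pass to the limit. They therefore hold for static enhanced noises and for approximable models, respectively, and they can be applied from any starting time.

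Suppose $T^*<\infty$. For large $n$, let $t_n<T^*$ be the first time at which $\|u(t)\|_\infty=2^n$. Put $s_n=t_{n+1}-t_n$. Then $\sum_ns_n<\infty$.

Choose a smooth function $\chi$ with $\chi(r)=r$ on $[-1,1]$, $|\chi|\le2$, $|\chi'|\le1$, and $\chi'$ compactly supported. Up to time $t_{n+1}$, $u$ also solves the equation with nonlinearity

$$F_n(r)=F\big(2^{n+1}\chi(2^{-n-1}r)\big).$$

*Proof of Theorem 1.* With $\Lambda_n=\Lambda(2^{n+2})$ we have $|F_n'|\le\Lambda_n$ and $|F_n|\lesssim2^n\Lambda_n$. By Proposition 5, either $s_n>\Lambda_n^{-2/\alpha}$ or $2^n\lesssim2^n\Lambda_ns_n^{\alpha/2}$. In both cases

$$s_n\gtrsim\Lambda_n^{-2/\alpha}.$$

By (1.3) these lower bounds are not summable, which is a contradiction.

If $F'$ is bounded, the same argument shows that every doubling of $\|u\|_\infty$ above $1+\|u_0\|_\infty$ takes a time bounded below. This gives the exponential estimate. ∎

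*Proof of Theorem 2.* The first $N$ derivatives of $F_n$ are bounded uniformly in $n$. Also $|F_n|\le A_n:=A(2^{n+2})\lesssim2^n$. Proposition 7 gives

$$2^n\lesssim1+2^ns_n^{\alpha/2}+A_n^{(2-\alpha)/\alpha}s_n.$$

So $s_n\gtrsim\min\{1,\,2^nA_n^{-(2-\alpha)/\alpha}\}$ for large $n$. By (1.4) these lower bounds are not summable, which is a contradiction. ∎

## 6. Blow-up

### 6.1. Proof of Theorem 3(a)

We write down an exploding function $u$, define $\eta$ by the equation, and then check that $\eta$ is an enhanced noise.

**Step 1: a profile.** Let $\langle\cdot\rangle$ denote the spatial average, and put $\operatorname{Cov}(f,g)=\langle fg\rangle-\langle f\rangle\langle g\rangle$. For a $2\pi$-periodic function $Q(y)$ and $m\in\mathbb R$, define

$$D(m,Q)=\operatorname{Cov}\big(\cos(m+Q),\,Q_y^2\big).$$

We claim there is a smooth $Q^*(m,y)$, $2\pi$-periodic in both variables and of mean zero in $y$, such that

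$$\inf_mD(m,Q^*(m,\cdot))>0.\tag{6.1}$$

Define $\rho>0$ by $\frac12\rho^2=3-\sin^2y+\cos(m+\cos y)$. For an integer $J$, let $Q^J$ be $\cos y+J^{-1}\rho\sin Jy$ minus its mean. Then $Q^J\to\cos y$ uniformly as $J\to\infty$, and

$$(Q_y^J)^2=3+\cos(m+\cos y)-2\rho\sin y\cos Jy+\tfrac12\rho^2\cos2Jy+O(1/J).$$

Thus $D(m,Q^J)$ converges, uniformly in $m$, to the variance of $y\mapsto\cos(m+\cos y)$. This variance is positive, continuous and periodic in $m$. So we may take $Q^*=Q^J$ for a large fixed $J$.

**Step 2: the solution.** Since $\theta>\alpha/(2-\alpha)$, we can choose $\nu$ with

$$\frac{1+\theta}2<\nu<\frac\theta\alpha.$$

Because $\alpha>2/3$, we also have $2\nu<3\theta$.

We construct $u$ in stages, starting at $t_0=0$ from a large constant $M_0$. Stage $n$ begins at time $t_n$ with $u\equiv M_n$. Put

$$A=M_n^\theta,\qquad k=k_n=\lceil M_n^\nu\rceil,\qquad B=k^2/A.$$

On this stage, define $m(t)$ and $Q(t,y)$ by

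$$Q(t,y)=\chi(t)Q^*(m(t),y),\qquad m'=k^2m^{-\theta}D(m,Q(t,\cdot)),\qquad m(t_n)=M_n.\tag{6.2}$$

The smooth cutoff $\chi$ takes values in $[0,1]$, vanishes near $t_n$, and satisfies $|\chi'|\lesssim B$. It passes through four phases:

1. It rises to $1$ in time $1/B$.
2. It stays at $1$ until $m=3M_n$.
3. It falls to $0$ in time $1/B$.
4. It stays at $0$ for time $1/k$.

The stage then ends, at a time $t_{n+1}$, and we set $M_{n+1}=m(t_{n+1})$.

During phases 1 and 3, $m$ changes by $O(1)$. During phase 2, $m'\asymp B$ by (6.1). So for large $M_0$ we have $m\asymp M_n$ throughout the stage, and $2M_n\le M_{n+1}\le4M_n$. Moreover,

$$t_{n+1}-t_n\lesssim M_n/B+1/k\lesssim M_n^{1+\theta-2\nu}+M_n^{-\nu}.$$

Hence $t_n\uparrow T^*<\infty$.

On stage $n$, set

$$u=m(t)+Q(t,kx_1),\qquad c(t)=k^2m^{-2\theta}\langle Q_y^2\rangle,\qquad\eta=\frac{Lu}{F(u)}+cF'(u).$$

These functions are smooth on $[0,T^*)$ and satisfy (1.2) exactly. Both $\eta$ and $c$ vanish near every $t_n$, and $\min_xu(t,x)\to\infty$ as $t\uparrow T^*$.

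We will show that, on stage $n$,

$$\|\eta(t)\|_{\alpha-2}+\|(I\eta\circ\eta-c)(t)\|_{2\alpha-2}\lesssim\varepsilon_n:=\frac{k^\alpha}A+\frac{k^2}{A^3}.\tag{6.3}$$

This suffices. By the choice of $\nu$ we have $\varepsilon_n\to0$. So the smooth data $(\eta1_{t\le t_n},\,c1_{t\le t_n})$ define a convergent sequence, whose limit is an enhanced noise on $[0,\infty)$. On each interval $[0,t_n]$, the solution for this noise equals $u$.

**Step 3: the size of $\eta$.** If $f$ is a $2\pi/k$-periodic function of $x_1$, its nonzero frequencies have size at least $k$. Therefore, for $s>0$,

$$\|f\|_{-s}\lesssim|\langle f\rangle|+k^{-s}\|f\|_\infty,\qquad\|P_t(f-\langle f\rangle)\|_\infty\lesssim e^{-k^2t}\|f\|_\infty.\tag{6.4}$$

Put $a=m^\theta\asymp A$. Since $\theta\le1$,

$$F(u)=a+O(1),\qquad F'(u)=\theta m^{\theta-1}+\cos u+O(1/A).$$

Also $m'$, $Q_t$ and $Q_{ty}$ are $O(B)$, and $c=O(k^2/A^2)$. It follows that

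$$\eta=-\frac{k^2}aQ_{yy}+O\Big(\frac{k^2}{A^2}\Big),\qquad|\partial_{x_1}\eta|\lesssim\frac{k^3}A.\tag{6.5}$$

For the mean, integrate by parts and use $\langle Q_t\rangle=0$:

$$\begin{aligned}\langle\eta\rangle&=\Big\langle\frac{m'+Q_t}{F(u)}\Big\rangle-k^2\Big\langle\frac{F'(u)Q_y^2}{F(u)^2}\Big\rangle+c\,\langle F'(u)\rangle\\&=\frac{m'}a-\frac{k^2}{a^2}D(m,Q)+O\Big(\frac{k^2}{A^3}\Big)=O\Big(\frac{k^2}{A^3}\Big).\end{aligned}$$

The last equality is (6.2). Now (6.4) gives $\|\eta\|_{\alpha-2}\lesssim\varepsilon_n$.

**Step 4: the resonant product.** For $t\ge t_j$, let

$$X_j(t)=\int_{t_j}^{t\wedge t_{j+1}}P_{t-s}(\eta-\langle\eta\rangle)(s)\,ds.$$

On stage $n$ we have $I\eta=X_n+R_n$, where $R_n=\int_0^t\langle\eta\rangle\,ds+\sum_{j<n}X_j$.

On this stage, $L(X_n-Q/a)$ has mean zero and is $O(k^2/A^2)$ by (6.5). Both $X_n$ and $Q$ vanish at $t_n$. The second estimate in (6.4) therefore gives

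$$X_n=Q/a+O(A^{-2}).\tag{6.6}$$

For $j<n$, the function $X_j$ has followed the free heat flow for time at least $1/k_j$, because of phase 4. So $\|X_j\|_2\lesssim k_j^2e^{-k_j}$. Hence $\|R_n\|_2\lesssim1$ uniformly in $n$, and $\|R_n\circ\eta\|_\alpha\lesssim\varepsilon_n$.

The function $X_n\circ\eta$ is $2\pi/k$-periodic. Paraproducts have mean zero, so (6.5) and (6.6) give

$$\langle X_n\circ\eta\rangle=\langle X_n\eta\rangle=c+O(k^2/A^3).$$

Moreover,

$$\|X_n\circ\eta\|_\infty\lesssim\|X_n\|_\infty\sum_j\|\Delta_j\eta\|_\infty\lesssim\frac1A\Big(|\langle\eta\rangle|+\sum_{2^j\gtrsim k}2^{-j}\frac{k^3}A\Big)\lesssim\frac{k^2}{A^2}.$$

By (6.4), $\|X_n\circ\eta-c\|_{2\alpha-2}\lesssim k^2/A^3+k^{2\alpha}/A^2\lesssim\varepsilon_n$. This proves (6.3). ∎

**Remark (constant counterterms).** The model just constructed is also a limit of smooth models with *constant* counterterms. This follows from a fast-oscillation argument in the spirit of [CF].

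Let $\eta$ and $c(t)$ be smooth and compactly supported in time. Choose a constant $\bar c>\sup c$, and put $\zeta_j=j\sqrt{2(\bar c-c(t))}\cos jx_1$. Then $\|\zeta_j\|_{\alpha-2}\lesssim j^{\alpha-1}$, and $V_j:=K*\zeta_j=j^{-2}\zeta_j+O(j^{-2})$. With $X=K*\eta$, the values of $\Pi_z(\Xi\mathcal I\Xi)$ in $\mathbf M(\eta+\zeta_j,\bar c)$ and $\mathbf M(\eta,c)$ differ by

$$(\bar c-c)\cos2jx_1-V_j(z)\zeta_j+(X-X(z))\zeta_j+O(1/j).$$

The first two terms are bounded and have mean zero. By (6.4) they tend to zero in $L^\infty_tC^{2\alpha-2}$, uniformly in $z$. Since $X$ is smooth, the third term is $O(j^{\alpha-1}\lambda^{\alpha-1})$ when tested at scale $\lambda$. Hence $\mathbf M(\eta+\zeta_j,\bar c)\to\mathbf M(\eta,c)$, and a diagonal argument finishes the proof.

### 6.2. Proof of Theorem 3(b)

Choose $\beta$ with $\alpha<\beta<\min\{1,2a\}$, and let $\eta(x)=\operatorname{dist}(x,0)^{\beta-2}$. Then $\eta\in L^q$ for $q=d/(2-\alpha)\in(1,d)$.

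Take $\eta_n=P_{1/n}\eta\ge0$ and $c_n=0$. Then $\eta_n\to\eta$ in $L^q\subset C^{\alpha-2}$. By elliptic regularity and Sobolev embedding, $\nabla Y_n$ converges in $L^{d/(1-\alpha)}$. So $|\nabla Y_n|^2$ converges in $L^{d/(2-2\alpha)}\subset C^{2\alpha-2}$. We have thus defined a static enhanced noise.

Suppose that the solution started from a large constant $M_0$ is global. Passing to the limit in the classical equations shows that $u\ge M_0$ and

$$u(t)=P_{t-s}u(s)+\int_s^tP_{t-r}\big(F(u(r))\eta\big)\,dr.$$

There is $b=b(d)>0$ such that $P_t1_{B_\ell}\ge b$ on $B_\ell=B_\ell(0)$ whenever $t\le\ell^2\le1$.

Suppose $u(s)\ge M\ge M_0$ on $B_\ell$. The first term in Duhamel's formula gives $u\ge bM$ on $[s,s+\ell^2]\times B_\ell$. The second term then gives

$$u(s+\ell^2)\ge b\,\ell^\beta F(bM)=b^2\ell^\beta M(\log bM)^a\quad\text{on }B_\ell.$$

Put $M_n=2^nM_0$, and define $\ell_n$ by $\ell_n^\beta=2b^{-2}(\log bM_n)^{-a}$. These radii decrease, and they are at most $1$ if $M_0$ is large. By induction, $u\ge M_n$ on $B_{\ell_n}$ at time $\sum_{j<n}\ell_j^2$.

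These times are bounded, because $\ell_j^2\lesssim(1+j)^{-2a/\beta}$ and $2a>\beta$. This contradicts global existence. ∎
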